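\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fwer}{\mathrm{FWER}}

\title{\bf Strong error control for step-down tests\\ with a re-estimated baseline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several classical procedures look for many outliers by repeating a test for one. The largest statistic is compared with the total and removed if significant, and the test is then run again, at the same level, on what is left. Whittle's extension of Fisher's periodicity test, the iterated Cochran test, and the step-down test with sequential scaling for unreplicated factorial experiments all have this form. Their critical values presuppose that every remaining statistic is null, and strong control of the familywise error rate (FWER) has been an open question. We prove that they control the FWER at level $\alpha$ for any number of hypotheses, any $\alpha$, and any configuration of effects. The bound is sharp, and for Gaussian effects it includes errors of sign. The result is a case of a general theorem on step-down testing with an unknown baseline parameter, which also covers unequal degrees of freedom and Poisson or binomial counts. For variants that estimate the scale from the smallest statistics only, we obtain the weaker bound $\alpha\{1+\log(1/\alpha)\}$.
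\end{abstract}

\section{Introduction}\label{sec:intro}

We study how to identify, among $k$ independent statistics, those that lie above a common baseline. The baseline is unknown, and there may be no separate data from which to learn it. It must then be estimated from the very statistics that are being tested. Three long-standing examples follow.

\paragraph{Hidden periodicities.} To detect a sinusoid in Gaussian noise of unknown variance, \citet{fisher} compares the largest periodogram ordinate with the sum of all ordinates. To detect several, \citet{whittle} deletes a significant ordinate and repeats Fisher's test on the others.

\paragraph{Outlying variances.} \citet{cochran} compares the largest of several sample variances with their total. The international standard for interlaboratory studies \citep{iso} applies this test repeatedly, while cautioning that it was designed for a single outlier.

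\paragraph{Unreplicated factorial experiments.} A saturated orthogonal design leaves no degrees of freedom for error, so large contrasts have to be judged against small ones. Stepwise tests for this purpose go back to \citet{daniel} and \citet{zahn}, and were developed further by \citet{venter} and \citet{langsrud}. The variance may be estimated from all contrasts below the current one (\emph{sequential scaling}) or from a fixed number of the smallest (\emph{fixed scaling}).

\medskip
In these procedures, the step with $m$ statistics left is calibrated on $m$ null statistics. This is exact if all non-null statistics have already been removed. An effect of moderate size, however, may stay in the sample, and may even fall below the nulls and deflate the estimated baseline. What one needs is \emph{strong} control: the chance of any false rejection should be at most $\alpha$ whatever the effects are.

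As recorded by \citet{wuwang}, \citet{venter} were unable to prove strong control for their stepwise tests. The guarantees in the literature concern other procedures. \citet{voss} and \citet{vosswang} give valid step-down tests that keep one denominator throughout and calibrate it on all $k$ statistics. \citet{wuwang} give valid step-up tests. We know of no proof for a step-down test calibrated only on the statistics that remain. This work settles the question for sequential scaling, and with it for Whittle's procedure and the iterated Cochran test.

\subsection{Preview of the contributions}

Table~\ref{tab} places the following results among the existing ones.

\paragraph{A step-down principle with a re-estimated baseline.} Each step may spend the full level $\alpha$, conditionally on the total of the remaining statistics. We prove strong control for gamma statistics of arbitrary shape and for log-concave exponential families (Theorem~\ref{thm:main}). The critical values may be exact or of Holm's type.

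\paragraph{The exact size of the classical procedures.} The three procedures named in the abstract have worst-case FWER equal to $\alpha$. None of their critical values needs to be raised, and none can be lowered (Corollary~\ref{cor:classical}).

\paragraph{Signs at no cost.} With Gaussian contrasts, one may also declare the sign of each rejected effect. The probability of any false rejection or wrong sign is still at most $\alpha$ (Theorem~\ref{thm:sign}).

\paragraph{A bound for other scale estimates.} For fixed scaling and half-normal plot tests we do not prove control at level $\alpha$. We show that their FWER is at most $\alpha\{1+\log(1/\alpha)\}$, for every $k$ (Proposition~\ref{prop:other}).

\medskip
Section~\ref{sec:prelim} sets up the problem, Section~\ref{sec:main} contains the general theorem and two instances, and Section~\ref{sec:fact} treats factorial experiments. Proofs are in Appendix~\ref{app}.

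\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lcccc}
\toprule
& Step-down & Works without an & Re-estimates & Strong control\\
& & error estimate & the baseline & proved\\
\midrule
\citet{holm}, with $F$-tests & yes & no & no & yes\\
\citet{voss}; \citet{vosswang} & yes & yes & no & yes\\
\citet{wuwang} & no & yes & yes & yes\\
\citet{whittle}; sequential scaling & yes & yes & yes & no\\
\midrule
\textbf{This work} & yes & yes & yes & yes\\
\bottomrule
\end{tabular}
\caption{Stepwise procedures for an unknown scale. The last row includes the procedures of the row above it, unchanged.}\label{tab}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setup}

We observe $Y_1,\dots,Y_k$ and possibly a statistic $Y_0$ that is known to be null, such as an error sum of squares. If there is none, we set $Y_0=0$. For $A\subseteq[k]=\{1,\dots,k\}$, write
\[
Y_A=(Y_i)_{i\in A},\qquad S_A=Y_0+\sum_{i\in A}Y_i .
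\]
Let $\cH_0\subseteq[k]$ be the unknown set of nulls. A rejection set $\cR\subseteq[k]$ has $\fwer=\PP(\cR\cap\cH_0\neq\varnothing)$. We fix $\alpha\in(0,1)$ and work in either of two models.

\paragraph{The gamma model.} There is an unobserved random vector $K=(K_0,\dots,K_k)$ of nonnegative integers, with $K_i=0$ for $i\in\cH_0\cup\{0\}$. Given $K$, the $Y_i$ are independent gamma variables with shapes $a_i+K_i$ and a common scale. The $a_i>0$ are known, and the scale and the law of $K$ are not.

This model contains the three examples, with $a_i=d_i/2$ and scale $2\sigma^2$. A noncentral variable $\sigma^2\chi^2_{d_i}(\lambda_i)$ corresponds to $K_i\sim\mathrm{Poisson}(\lambda_i/2)$. Here $d_i=1$ for a squared contrast, and $d_i=2$ for a periodogram ordinate at a Fourier frequency in $(0,\pi)$. An inflated variance $\sigma_i^2\chi^2_{d_i}$, with $\sigma_i\ge\sigma$, corresponds to a negative binomial $K_i$ with index $a_i$ and success probability $\sigma^2/\sigma_i^2$.

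\paragraph{The log-concave model.} The $Y_i$ are independent, and are either all continuous or all integer valued. For $i\in\cH_0\cup\{0\}$, the density of $Y_i$ is proportional to $f_i(y)e^{\eta y}$, where $f_i$ is known and log-concave and the common parameter $\eta$ is unknown. For a non-null $i$, this density is multiplied by an arbitrary nondecreasing likelihood ratio $\ell_i$. Examples are Poisson counts with known exposures, binomial counts, and normal observations with known variance, when the non-nulls have a rate or mean above the baseline.

\medskip
In both models, $\PP_0$ denotes the law under which every statistic is null, and $\PP\ll\PP_0$. Under $\PP_0$, the law of $Y_A$ given $S_A=s$ is free of unknown parameters. We use its elementary version, at values $s$ where $S_A$ has positive density.

We need one classical result. \citet{efron} showed that if $Z_1,\dots,Z_r$ are independent with log-concave densities (on $\mathbb R$, or on $\mathbb Z$), and $\varphi\ge0$ is nondecreasing in each coordinate, then $\EE[\varphi(Z)\mid \sum_j Z_j=z]$ is nondecreasing in $z$. Consequently, for such $\varphi$,
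\begin{equation}\label{eq:mono}
s\mapsto\EE_0[\varphi(Y_A)\mid S_A=s]\quad\text{is nondecreasing}
\end{equation}
in the log-concave model. Property \eqref{eq:mono} also holds in the gamma model, because there $Y_A/S_A$ is independent of $S_A$ under $\PP_0$.

\subsection{Consecutive testing}\label{sec:classical}

Take the gamma model with $a_1=\dots=a_k$, and let $Y_{(1)}\le\dots\le Y_{(k)}$ be the ordered values of $Y_1,\dots,Y_k$. Let $g_m$ be the upper $\alpha$ quantile of $\max_{i\le m}Y_i/S_{[m]}$ under $\PP_0$. The classical procedure examines $m=k,k-1,\dots$ in turn. It rejects the hypothesis belonging to $Y_{(m)}$ as long as
\begin{equation}\label{eq:classical}
\frac{Y_{(m)}}{Y_0+Y_{(1)}+\dots+Y_{(m)}}>g_m ,
\end{equation}
and stops at the first failure. When $Y_0=0$, the left side is an increasing function of the ratio of $Y_{(m)}$ to the mean of the $m-1$ smaller values, so this is sequential scaling.

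The usual proof for a step-down test shows that any false rejection forces a rejection by the test applied to the true nulls alone \citep{holm,goeman}. That implication fails here. Let $k=3$, $a_i=1$, $Y_0=0$ and $\alpha=0.05$, so that $g_2=0.975$ and $g_3=1-\sqrt{\alpha/3}\approx0.871$. If two nulls equal $9$ and $1$ and a non-null equals $0.1$, then \eqref{eq:classical} rejects the first null, although the test on the two nulls accepts.

Stochastic ordering, the tool of \citet{voss} and \citet{vosswang}, is not enough either. In the same setting, let $Y_1,Y_2,E$ be independent standard exponentials, and let $Y_3=E+C\ind\{E>\varepsilon\}$, which is stochastically larger than a null. Given $E>\varepsilon$, the error probability tends to $\alpha$ as $C\to\infty$. Given $E\le\varepsilon$, it tends to $2(1-g_3)\approx0.26$ as $\varepsilon\to0$. The FWER therefore exceeds $\alpha$ for small $\varepsilon$ and large $C$.

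\subsection{Further related work}

Tests for one population that has slipped from the others were studied by \citet{doornbos}, and \citet{hawkins} reviews their consecutive use. \citet{cohen} propose a step-down method that recomputes residuals after every rejection, and study its admissibility. \citet{fttt} obtain exact sequential tests by conditioning on the selection path. They count a step as an error only if the current model is already correct, whereas we also count a null that is selected ahead of a non-null.

Our proof replaces a data-dependent threshold by one that sees the nulls only through a sufficient statistic. Devices of this kind are used, one hypothesis at a time, for false discovery rate control by \citet{fithianlei} and \citet{lpr}. Here the replacement is made for all nulls at once, and the main work is to account for the non-nulls that remain in the baseline estimate.

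\section{Conditional step-down testing}\label{sec:main}

We first state the result for a general rule, and then give two ways of choosing the rule.

\subsection{The general procedure}

For $i\in A\subseteq[k]$, let $\delta_{i,A}(y,s)\in\{0,1\}$ be measurable and nondecreasing in $y$. We say that $i$ is \emph{flagged in $A$} if $\delta_{i,A}(Y_i,S_A)=1$. The procedure is as follows.
\begin{enumerate}
\item Set $A=[k]$.
\item While some index is flagged in $A$, remove one such index from $A$.
\item Return $\cR=[k]\setminus A$.
\end{enumerate}
We impose two conditions on the rule.
\begin{itemize}
\item[(C1)] \emph{Level.} For all $A$ and $s$, $\PP_0(\text{some index is flagged in }A\mid S_A=s)\le\alpha$.
\item[(C2)] \emph{Persistence.} Almost surely, if distinct $i$ and $j$ are flagged in $A$, then $i$ is flagged in $A\setminus\{j\}$.
\end{itemize}
Both can be checked under $\PP_0$. The next theorem, proved in Appendix~\ref{app:main}, says that nothing else is required.

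\begin{theorem}\label{thm:main}
Assume \textup{(C1)} and \textup{(C2)}. Then, almost surely, $\cR$ does not depend on the order of removal. In both the gamma and the log-concave model,
\[
\fwer\le\alpha .
\]
In the gamma model, moreover, $\PP(K_i=0\text{ for some }i\in\cR)\le\alpha$.
\end{theorem}

\begin{remark}[Persistence and monotonicity]
The sequential rejection principle of \citet{goeman} requires a flag to survive the removal of \emph{any} other hypotheses. The first example of Section~\ref{sec:classical} violates this. Condition \textup{(C2)} concerns only the removal of flagged hypotheses.
\end{remark}

\begin{remark}[Outline of the proof]
Since the order is immaterial, we may remove flagged non-nulls first, for as long as possible. A false rejection occurs exactly when a null is flagged in the set that results. The non-nulls in that set are unflagged and hence truncated, which biases the baseline downward. Truncation of null statistics is already paid for by \textup{(C1)}. We then show that truncated non-nulls leave less of the total to the nulls than truncated nulls would.
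\end{remark}

\subsection{A first instance: exact critical values}

Fix nondecreasing real scores $T_1,\dots,T_k$. For example, $T_i(Y_i)$ may be a mean square or an observed rate. Flag $i$ in $A$ when
\begin{equation}\label{eq:exact}
T_i(Y_i)>c_A(S_A),\qquad
c_A(s)=\min\Big\{c:\PP_0\Big(\max_{l\in A}T_l(Y_l)\le c\;\Big|\;S_A=s\Big)\ge1-\alpha\Big\}.
\end{equation}

\begin{proposition}\label{prop:exact}
In both models, the rule \eqref{eq:exact} satisfies \textup{(C1)} and \textup{(C2)}.
\end{proposition}

In the gamma model with equal shapes and $T_i(y)=y$, we have $c_A(s)=g_{|A|}s$. Removing the largest flagged statistic first gives \eqref{eq:classical}.

\begin{corollary}\label{cor:classical}
In the gamma model with $a_1=\dots=a_k$, the procedure \eqref{eq:classical} has $\fwer\le\alpha$. For noncentral chi-squared statistics and any number $n\in\{2,\dots,k\}$ of nulls, the supremum of the FWER over the noncentralities is $\alpha$. If $g_n$ is lowered, this supremum exceeds $\alpha$.
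\end{corollary}

The proofs are in Appendices~\ref{app:rules} and~\ref{app:cor}. The upper bound also applies if the procedure is forced to stop after a set number of steps, since this only removes rejections.

\subsection{A second instance: Holm's levels}

Exact quantiles can be avoided. Define the conditional p-value
\[
p_{i,A}=\pi_{i,A}(Y_i,S_A),\qquad \pi_{i,A}(y,s)=\PP_0(Y_i\ge y\mid S_A=s).
\]
Given weights $w_i>0$, with $w_A=\sum_{i\in A}w_i$, flag $i$ in $A$ when
\begin{equation}\label{eq:holm}
p_{i,A}\le\alpha w_i/w_A .
\end{equation}

\begin{proposition}\label{prop:holm}
In both models, the rule \eqref{eq:holm} satisfies \textup{(C1)} and \textup{(C2)}.
\end{proposition}

The proof is in Appendix~\ref{app:rules}. Holm's procedure thus remains valid when its p-values are recomputed after each rejection. For Poisson counts, $p_{i,A}$ is a binomial tail probability, and for binomial counts it is a hypergeometric one. In an orthogonal analysis of variance, it is the p-value of the $F$-test of term $i$ against the error pooled with all other terms in $A$. Forward selection with entry level $\alpha/|A|$ therefore controls the FWER in any orthogonal design, whatever the degrees of freedom of the terms.

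\section{Unreplicated factorial experiments}\label{sec:fact}

Let $X_i\sim N(\theta_i,\sigma^2)$ be independent contrasts and $Y_i=X_i^2$. The nulls are the indices with $\theta_i=0$.

\subsection{Errors of sign}

An experimenter who rejects $\theta_i=0$ will usually also conclude that $\theta_i$ has the sign of $X_i$. FWER control does not in general justify this for a stepwise test \citep{shaffer}. For the present procedures the conclusion is safe, as we show in Appendix~\ref{app:sign}.

\begin{theorem}\label{thm:sign}
Under \textup{(C1)} and \textup{(C2)}, and in particular for \eqref{eq:classical},
\[
\PP(\theta_iX_i\le0\text{ for some }i\in\cR)\le\alpha\qquad\text{for all }\theta\in\mathbb R^k,\ \sigma>0 .
\]
\end{theorem}

\subsection{Other scale estimates}

Let $Y_0=0$ and replace \eqref{eq:classical} by
\begin{equation}\label{eq:other}
Y_{(m)}>t_m(Y_{(1)},\dots,Y_{(m-1)}).
\end{equation}
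Here $t_m$ is symmetric, nondecreasing and positively homogeneous of degree one, or else $t_m\equiv\infty$, and $t_1\equiv\infty$. We assume that \eqref{eq:other} has probability at most $\alpha$ for a sample of $m$ nulls. This covers fixed scaling, and half-normal plot tests whose scale estimate is an order statistic or a positive combination of order statistics. These thresholds are not functions of $S_A$, so Theorem~\ref{thm:main} does not apply. Appendix~\ref{app:other} proves the following weaker guarantee.

\begin{proposition}\label{prop:other}
For the step-down procedure \eqref{eq:other}, the probability of any false rejection or wrong sign is at most $\alpha\{1+\log(1/\alpha)\}$.
\end{proposition}

The same expression arises, from the same final integral, in the FDR-linking theorem of \citet{su}.

\section{Discussion}

Repeating a conditional test for one outlier, at an unchanged level, controls the FWER in the strong sense in both of our models. We close with two questions that the argument leaves open.

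\paragraph{Fixed scaling.} Under sequential scaling, several effects of similar size can mask one another. Fixed scaling resists this better. We do not know whether it controls the FWER at exactly $\alpha$. The obstacle is that, under fixed scaling, the removal of a non-null depends on how the nulls divide their total.

\paragraph{Unknown location and scale.} Our baseline has one unknown parameter. The repeated Grubbs test estimates both a mean and a variance, and an unremoved outlier moves the two together. The comparison behind Theorem~\ref{thm:main} uses a single total and does not cover that case.

\appendix
\section{Technical proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use three lemmas. The first is a finite form of the diamond argument of \citet{newman}.

\begin{lemma}\label{lem:order}
Fix data for which \textup{(C2)} holds, and let $M\subseteq[k]$. Starting from a set $A$, remove flagged members of $M$ one at a time until no member of $M$ is flagged. The final set does not depend on the choices made.
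\end{lemma}

\begin{proof}
Use induction on $|A|$. If no member of $M$ is flagged in $A$, there is nothing to prove. By induction, the final set is determined by the first removal. Suppose that distinct $i,j\in M$ are flagged in $A$. By (C2), $j$ is flagged in $A\setminus\{i\}$ and $i$ is flagged in $A\setminus\{j\}$. Either first removal can thus be continued to $A\setminus\{i,j\}$, so both give the same final set.
\end{proof}

The second lemma takes the place of Efron's theorem in the gamma model. It is needed because the $\chi^2_1$ density is not log-concave.

\begin{lemma}\label{lem:dir}
Let $(D_0,\dots,D_r)$ be Dirichlet with positive parameters $b_0,\dots,b_r$, and let $u_1,\dots,u_r\in(0,\infty]$. The law of $D_0$ given $\{D_1\le u_1,\dots,D_r\le u_r\}$ is stochastically nonincreasing in each of $u_1,\dots,u_r$ and $b_1,\dots,b_r$.
\end{lemma}

\begin{proof}
Use induction on $r$, the case $r=0$ being empty. By symmetry it suffices to vary $u_r$ and $b_r$. The vector $D'=(D_0,\dots,D_{r-1})/(1-D_r)$ is Dirichlet with parameters $b_0,\dots,b_{r-1}$ and is independent of $D_r$. For $v\in(0,1)$, put
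\[
B_v=\{D_j'\le u_j/(1-v)\text{ for }1\le j<r\},
\]
an event of positive probability. For a bounded nondecreasing $\varphi$, let
\[
\psi(v)=\EE\big[\varphi((1-v)D_0')\mid B_v\big].
\]
Increasing $v$ lowers the factor $1-v$. It also raises each bound $u_j/(1-v)$, which by induction makes $D_0'$ stochastically smaller. Hence $\psi$ is nonincreasing. Note that $\psi$ does not involve $u_r$ or $b_r$.

The conditional expectation of $\varphi(D_0)$ is the mean of $\psi$ under the density proportional to
\[
v^{b_r-1}(1-v)^{b_0+\dots+b_{r-1}-1}\,\PP(B_v)\,\ind\{v\le u_r\},\qquad 0<v<1 .
\]
Increasing $b_r$ or $u_r$ makes this law larger in the likelihood ratio order. The mean of $\psi$ therefore cannot increase.
\end{proof}

In the log-concave model, let $N=\cH_0$. In the gamma model, condition on $K$ for the rest of this subsection, and let $N=\{i\in[k]:K_i=0\}\supseteq\cH_0$. In both cases the $Y_i$ are now independent, and it suffices to show that $\PP(\cR\cap N\ne\varnothing)\le\alpha$. We may assume $N\neq\varnothing$. For $A\supseteq N$, define
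\[
V_A=\{\text{no }j\in A\setminus N\text{ is flagged in }A\},\qquad
W_A=\{\text{some }i\in N\text{ is flagged in }A\}.
\]

\begin{lemma}\label{lem:key}
For every $A\supseteq N$, almost surely $\PP(V_A\cap W_A\mid S_A)\le\alpha\,\PP(V_A\mid S_A)$.
\end{lemma}

\begin{proof}
Let $J=A\setminus N$. If $J=\varnothing$, the claim is (C1), so assume otherwise. Fix $s$ and let $I_i=\{y:\delta_{i,A}(y,s)=0\}$, which is a lower set of the real line. On $\{S_A=s\}$, the events $V_A$ and $W_A$ coincide with
\[
V=\{Y_j\in I_j\text{ for all }j\in J\},\qquad W=\{Y_i\notin I_i\text{ for some }i\in N\}.
\]

\emph{Step 1: all statistics null.} Let $q=\PP_0(V^c\mid S_A=s)$. The events $V^c$ and $V\cap W$ are disjoint, and each implies a flag. By (C1), $q+\PP_0(V\cap W\mid S_A=s)\le\alpha$. In particular $q<1$, and
\begin{equation}\label{eq:null}
\PP_0(W\mid V,\,S_A=s)\le\frac{\alpha-q}{1-q}\le\alpha .
\end{equation}
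It remains to show that passing from $\PP_0$ to $\PP$ does not increase this probability. Let $h(x)=\PP_0(W\mid S_N=x)$. Since $W$ is an increasing event in $Y_N$, $h$ is nondecreasing by \eqref{eq:mono}. Under both $\PP$ and $\PP_0$, the vector $(Y_0,Y_N)$ has the null law and is independent of $Y_J$. So under both laws, the conditional probability of $W$ given $(S_N,Y_J)$ is $h(S_N)$.

\emph{Step 2: the gamma model.} Given $S_A=s$, the vector $(S_N,Y_J)/s$ is Dirichlet. Its first parameter is the shape of $S_N$, which is the same under $\PP$ and $\PP_0$. The others are $a_j+K_j$ under $\PP$ and $a_j$ under $\PP_0$. Up to a null set, $V=\{Y_j/s\le u_j\text{ for all }j\in J\}$, where each $u_j>0$ because $q<1$. By Lemma~\ref{lem:dir} and \eqref{eq:null},
\[
\PP(W\mid V,\,S_A=s)=\EE[h(S_N)\mid V,\,S_A=s]\le\EE_0[h(S_N)\mid V,\,S_A=s]\le\alpha .
\]

\emph{Step 3: the log-concave model.} Let $L=\prod_{j\in J}\ell_j(Y_j)$ and $Z=\sum_{j\in J}Y_j$. For $\PP$-almost every $s$, the number $\kappa=\EE_0[L\mid S_A=s]$ lies in $(0,\infty)$, and the conditional law of $(Y_0,Y_A)$ under $\PP$ has density $L/\kappa$ with respect to that under $\PP_0$.

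Under $\PP_0(\,\cdot\mid V)$, the variables $Y_j$, $j\in J$, are independent. Their densities are log-concave, being restrictions of log-concave densities to intervals. By Efron's theorem, $\Lambda(z)=\EE_0[L\mid V,\,Z=z]$ is nondecreasing.

Write $Q=\PP_0(\,\cdot\mid V,\,S_A=s)$. Under $Q$ we have $S_N=s-Z$, and $\EE_Q[L\mid Z]=\Lambda(Z)$ because $S_N$ is independent of $Y_J$ under $\PP_0$. The function $z\mapsto h(s-z)$ is nonincreasing. Chebyshev's inequality for oppositely monotone functions and \eqref{eq:null} give
\[
\EE_Q[L\ind_W]=\EE_Q[\Lambda(Z)h(s-Z)]\le\EE_Q[L]\;Q(W)\le\alpha\,\EE_Q[L].
\]
Multiplying by $(1-q)/\kappa$ yields $\PP(V\cap W\mid S_A=s)\le\alpha\,\PP(V\mid S_A=s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:order} with $M=[k]$ shows that $\cR$ does not depend on the order of removal. Let $A^*\supseteq N$ be the final set in that lemma when we start from $[k]$ and take $M=[k]\setminus N$.

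The removals leading to $A^*$ are a legitimate start of the procedure. If no member of $N$ is flagged in $A^*$, then no index at all is flagged there, so $\cR=[k]\setminus A^*$ and $\cR\cap N=\varnothing$. Otherwise the run can continue by removing a member of $N$. Hence
\begin{equation}\label{eq:decomp}
\PP(\cR\cap N\ne\varnothing)=\sum_{A\supseteq N}\PP(\{A^*=A\}\cap W_A).
\end{equation}

For $A\supseteq N$, let $U_A$ be the event that $[k]\setminus A$ has an ordering $j_1,\dots,j_r$ in which each $j_l$ is flagged in $A\cup\{j_l,\dots,j_r\}$. For $A=[k]$, this is the whole space. Lemma~\ref{lem:order} gives, almost surely,
\[
\{A^*=A\}=U_A\cap V_A .
\]
The total of $A\cup\{j_l,\dots,j_r\}$ is $S_A+Y_{j_l}+\dots+Y_{j_r}$, so $U_A$ is determined by $S_A$ and $Y_{[k]\setminus A}$. The events $V_A$ and $W_A$ are determined by $(Y_0,Y_A)$, which is independent of $Y_{[k]\setminus A}$. Conditioning on $(S_A,Y_{[k]\setminus A})$ and using Lemma~\ref{lem:key},
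\begin{align*}
\PP(\{A^*=A\}\cap W_A)&=\EE\big[\ind_{U_A}\PP(V_A\cap W_A\mid S_A)\big]\\
&\le\alpha\,\EE\big[\ind_{U_A}\PP(V_A\mid S_A)\big]=\alpha\,\PP(A^*=A).
\end{align*}
Summing over $A$ in \eqref{eq:decomp} gives the bound $\alpha$. In the gamma model, we finish by averaging over $K$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:exact} and~\ref{prop:holm}}\label{app:rules}

Write $y$ for the observed data and $s$ for the observed value of $S_A$. Let $i\ne j$ both be flagged in $A$, and put $B=A\setminus\{j\}$. Under $\PP_0$, the law of $Y_B$ given $S_A=s$ and $Y_j$ is its law given $S_B=s-Y_j$.

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Condition (C1) holds by the definition of $c_A$. Let $c=c_A(s)$ and
\[
G(x)=\PP_0\Big(\max_{l\in B}T_l(Y_l)\le c\;\Big|\;S_B=x\Big),
\]
which is nonincreasing by \eqref{eq:mono}. Since $T_j(y_j)>c$, the event $T_j(Y_j)\le c$ implies $Y_j<y_j$. Therefore
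\[
1-\alpha\le\EE_0\big[\ind\{T_j(Y_j)\le c\}\,G(s-Y_j)\mid S_A=s\big]\le G(s-y_j).
\]
It follows that $c_B(s-y_j)\le c<T_i(y_i)$, so $i$ is flagged in $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holm}]
Under $\PP_0$, each $p_{i,A}$ is a valid p-value given $S_A$, so (C1) is the union bound. By \eqref{eq:mono}, $\pi_{i,B}(y_i,\cdot)$ is nondecreasing. Hence
\begin{align*}
p_{i,A}&=\EE_0\big[\pi_{i,B}(y_i,s-Y_j)\mid S_A=s\big]\\
&\ge\PP_0(Y_j\le y_j\mid S_A=s)\,\pi_{i,B}(y_i,s-y_j)\ge(1-p_{j,A})\,p_{i,B}.
\end{align*}
As $i$ and $j$ are flagged in $A$,
\[
p_{i,B}\le\frac{\alpha w_i/w_A}{1-\alpha w_j/w_A}=\frac{\alpha w_i}{w_A-\alpha w_j}\le\frac{\alpha w_i}{w_B}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:classical}}\label{app:cor}

The upper bound follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:exact}. For sharpness, let $\cH_0=[n]$, give the other statistics noncentralities $\lambda,\lambda^2,\dots,\lambda^{k-n}$, and let $\lambda\to\infty$. With probability tending to one, the nulls are the $n$ smallest statistics. For each $m>n$, the left side of \eqref{eq:classical} tends to $1$ in probability, while $g_m<1$. So all non-nulls are removed with probability tending to one, and
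\[
\fwer\to\PP_0\Big(\max_{i\le n}Y_i/S_{[n]}>g_n\Big)=\alpha .
\]
For $n\ge2$, the distribution function of this ratio is continuous and strictly increasing on its support, which is an interval. A smaller value in place of $g_n$ thus gives a limit above $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:sign}}\label{app:sign}

We construct $K$ so that a wrong sign can occur only when $K_i=0$. Take $\sigma=1$ and, by symmetry, $\theta_i\ge0$. With $\phi$ the standard normal density, $|X_i|$ has density
\[
2\phi(x)e^{-\theta_i^2/2}\cosh(\theta_ix)=\sum_{r\ge0}2\phi(x)e^{-\theta_i^2/2}\frac{(\theta_ix)^{2r}}{(2r)!},\qquad x>0 .
\]
Use the $r$th summand as the joint density of $(K_i,|X_i|)$ at $(r,x)$. Given $K_i$, the variable $X_i^2$ is then gamma with shape $1/2+K_i$ and scale $2$.

If $K_i\ge1$, make $X_i$ positive. If $K_i=0$ and $|X_i|=x$, make $X_i$ negative with probability $e^{-\theta_ix}/2$. The resulting density at $-x$ is $\phi(x)e^{-\theta_i^2/2-\theta_ix}=\phi(-x-\theta_i)$. Since $|X_i|$ also has the right law, $X_i\sim N(\theta_i,1)$.

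Carry out this construction independently for each $i$. The gamma model holds, and almost surely $\theta_iX_i\le0$ implies $K_i=0$. The last claim of Theorem~\ref{thm:main} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:other}}\label{app:other}

Take $\sigma=1$, construct $K$ as in Appendix~\ref{app:sign}, and condition on it. Let $N=\{i\in[k]:K_i=0\}$ and $n=|N|$. It suffices to bound $\PP(\cR\cap N\neq\varnothing)$ when $n\ge1$. Let $F$ be the $\chi^2_1$ distribution function, and define
\[
H_m(x)=\PP\big(x>t_m(Z_1,\dots,Z_{m-1})\big),
\]
where the $Z_l$ are independent with law $F$ conditioned on $[0,x]$. The density of $Z_l/x$ is proportional to $z^{-1/2}e^{-xz/2}$ on $(0,1)$, so $Z_l/x$ decreases stochastically in $x$. As $t_m$ is homogeneous and nondecreasing, $H_m$ is nondecreasing. For $m\ge n$, the level assumption gives
\begin{equation}\label{eq:H}
\alpha\ge\int H_m\,\mathrm d(F^m)\ge H_m(x)\{1-F(x)^m\}\ge H_m(x)\{1-F(x)^n\}.
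\end{equation}

Let $\xi=\max_{i\in N}Y_i$, $J=\{j\notin N:Y_j<\xi\}$ and $m=n+|J|$. If a member of $N$ is rejected, then so is the largest one, and \eqref{eq:other} holds at step $m$ with $Y_{(m)}=\xi$. Condition on $\xi=x$, on the index attaining it, and on $J$. The $m-1$ statistics below $x$ are then independent. Each has a nondecreasing likelihood ratio with respect to $F$ conditioned on $[0,x]$, and so is stochastically larger than that law. The conditional probability of \eqref{eq:other} is therefore at most $H_m(x)$. Since $1-F(\xi)^n$ is uniform on $(0,1)$, \eqref{eq:H} yields
\[
\PP(\cR\cap N\ne\varnothing)\le\int_0^1\min\{1,\alpha/u\}\,\mathrm du=\alpha\{1+\log(1/\alpha)\}.
\]
\qed

\begin{thebibliography}{99}\small

\bibitem[Cochran(1941)]{cochran} Cochran, W.~G. (1941). The distribution of the largest of a set of estimated variances as a fraction of their total. \emph{Annals of Eugenics}, 11:47--52.

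\bibitem[Cohen et~al.(2009)]{cohen} Cohen, A., Sackrowitz, H.~B., and Xu, M. (2009). A new multiple testing method in the dependent case. \emph{Annals of Statistics}, 37:1518--1544.

\bibitem[Daniel(1959)]{daniel} Daniel, C. (1959). Use of half-normal plots in interpreting factorial two-level experiments. \emph{Technometrics}, 1:311--341.

\bibitem[Doornbos and Prins(1958)]{doornbos} Doornbos, R. and Prins, H.~J. (1958). On slippage tests. \emph{Indagationes Mathematicae}, 20.

\bibitem[Efron(1965)]{efron} Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Annals of Mathematical Statistics}, 36:272--279.

\bibitem[Fisher(1929)]{fisher} Fisher, R.~A. (1929). Tests of significance in harmonic analysis. \emph{Proceedings of the Royal Society A}, 125:54--59.

\bibitem[Fithian and Lei(2022)]{fithianlei} Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Annals of Statistics}, 50:3091--3118.

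\bibitem[Fithian et~al.(2015)]{fttt} Fithian, W., Taylor, J., Tibshirani, R., and Tibshirani, R.~J. (2015). Selective sequential model selection. arXiv:1512.02565.

\bibitem[Goeman and Solari(2010)]{goeman} Goeman, J.~J. and Solari, A. (2010). The sequential rejection principle of familywise error control. \emph{Annals of Statistics}, 38:3782--3810.

\bibitem[Hawkins(1980)]{hawkins} Hawkins, D.~M. (1980). \emph{Identification of Outliers}. Chapman and Hall.

\bibitem[Holm(1979)]{holm} Holm, S. (1979). A simple sequentially rejective multiple test procedure. \emph{Scandinavian Journal of Statistics}, 6:65--70.

\bibitem[ISO(1994)]{iso} ISO (1994). \emph{ISO 5725-2: Accuracy (trueness and precision) of measurement methods and results, Part 2}.

\bibitem[Langsrud and N{\ae}s(1998)]{langsrud} Langsrud, {\O}. and N{\ae}s, T. (1998). A unified framework for significance testing in fractional factorials. \emph{Computational Statistics and Data Analysis}, 28:413--431.

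\bibitem[Lee et~al.(2025)]{lpr} Lee, J., Popov, I., and Ren, Z. (2025). Full conformal novelty detection. arXiv:2501.02703.

\bibitem[Newman(1942)]{newman} Newman, M.~H.~A. (1942). On theories with a combinatorial definition of ``equivalence''. \emph{Annals of Mathematics}, 43:223--243.

\bibitem[Shaffer(1980)]{shaffer} Shaffer, J.~P. (1980). Control of directional errors with stagewise multiple test procedures. \emph{Annals of Statistics}, 8:1342--1347.

\bibitem[Su(2018)]{su} Su, W.~J. (2018). The FDR-linking theorem. arXiv:1812.08965.

\bibitem[Venter and Steel(1998)]{venter} Venter, J.~H. and Steel, S.~J. (1998). Identifying active contrasts by stepwise testing. \emph{Technometrics}, 40:304--313.

\bibitem[Voss(1988)]{voss} Voss, D.~T. (1988). Generalized modulus-ratio tests for analysis of factorial designs with zero degrees of freedom for error. \emph{Communications in Statistics: Theory and Methods}, 17:3345--3359.

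\bibitem[Voss and Wang(2006)]{vosswang} Voss, D.~T. and Wang, W. (2006). On adaptive testing in orthogonal saturated designs. \emph{Statistica Sinica}, 16:227--234.

\bibitem[Whittle(1952)]{whittle} Whittle, P. (1952). The simultaneous estimation of a time series harmonic components and covariance structure. \emph{Trabajos de Estad\'istica}, 3:43--57.

\bibitem[Wu and Wang(2007)]{wuwang} Wu, S.~S. and Wang, W. (2007). Step-up simultaneous tests for identifying active effects in orthogonal saturated designs. \emph{Annals of Statistics}, 35:449--463.

\bibitem[Zahn(1975)]{zahn} Zahn, D.~A. (1975). Modifications of and revised critical values for the half-normal plot. \emph{Technometrics}, 17:189--200.

\end{thebibliography}
\end{document}
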